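\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examps}[thm]{Examples}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\acts}{\curvearrowright}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sr}{sr}

\begin{document}

\title[Non-selfless Reduced Crossed Products]{Non-selfless Reduced Crossed Product $C^{*}$-algebras Arising from Arbitrary Countable Groups}
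\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countable discrete group acts on a unital, separable, simple, exact, monotracial $C^*$-algebra in such a way that the reduced crossed product is simple and monotracial, but fails strict comparison and has infinite stable rank. Thus there is no countable group, free groups included, for which simplicity and uniqueness of the trace force reduced crossed products to be selfless. For $\bF_\infty$, the same failure occurs for an action on $C(X)\otimes\cK$ over a minimal, uniquely ergodic system. We also obtain, for every countable group, a simple reduced crossed product with nuclear coefficients which is neither stably finite nor purely infinite.
\end{abstract}

\maketitle

\section{Introduction}

Blackadar \cite{Bla88} asked whether traces determine the order of projections in a simple $C^*$-algebra. Strict comparison, the corresponding property for positive elements, has since become one of the main dividing lines in the structure theory of $C^*$-algebras. Villadsen \cite{Vil98, Vil99} showed that it can fail, even when the trace is unique. His examples are nuclear. For algebras built from free groups, the recent evidence has pointed the other way, beginning with the theorem of Amrutam, Gao, Kunnawalkam Elayavalli, and Patchell \cite{AGKP25} that $C^*_r(\bF_n)$ has strict comparison for $n\geq2$.

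Most of this progress rests on a notion due to Robert \cite{Rob25}. A $C^*$-probability space $(A,\phi)$ with $A\neq\bC$ is \emph{selfless} if the first-factor embedding into the reduced free product $(A,\phi)*(A,\phi)$ is \emph{existential}. This means that the diagonal embedding of $(A,\phi)$ into some ultrapower extends to a state-preserving embedding of the free product. If $\phi$ is a trace, a selfless algebra is simple and monotracial and has stable rank one and strict comparison \cite[Theorem~3.1]{Rob25}. Conversely, an infinite-dimensional, simple, unital, monotracial algebra with strict comparison by its trace is selfless \cite{Rob26}. If $\phi$ is not a trace, a selfless algebra is simple and purely infinite \cite{Rob25, Gou26}.

For reduced group $C^*$-algebras, simplicity is known to imply selflessness in many cases. These include groups with a topologically free extreme boundary and, more generally, groups with property PHP \cite{Ozw25}, linear groups \cite{Vig26}, and groups with a faithful extreme boundary \cite{Ari26}. Whether it always does is \cite[Problem~XCI]{STW25}.

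Ohshima \cite{Ohs26} raised the corresponding question for crossed products: when is a simple, monotracial reduced crossed product selfless? Two general sufficient conditions are available.

\begin{thm}\label{thm:known}
Let $\alpha\colon\Gamma\acts A$ be an action of an infinite countable discrete group on a unital, separable $C^*$-algebra. Then $A\rtimes_{\alpha,r}\Gamma$ is selfless in each of the following cases.
\begin{enumerate}
\item \textup{\cite{GJEPR26}} The group has property PHP, $A$ is simple and monotracial, and each $\alpha_\gamma$ is approximately inner.
\item \textup{\cite{Ohs26}} The group has a topologically free extreme boundary, $A$ is $\Gamma$-simple with a unique invariant tracial state, and $\alpha$ is almost periodic, that is, $\alpha(\Gamma)$ has compact closure in the point-norm topology.
\end{enumerate}
\end{thm}

No regularity is required of $A$ in this theorem. For instance, it turns Villadsen's monotracial algebras into selfless ones. One might therefore expect that the group alone produces the regularity, and that the conditions on the action could be removed, at least for free groups. Our main result shows that they cannot be removed for any group.

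\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable discrete group. There exist a unital, separable, simple, exact, monotracial $C^*$-algebra $A$ and an action $\alpha\colon\Gamma\acts A$ with the following properties.
\begin{enumerate}
\item The reduced crossed product $A\rtimes_{\alpha,r}\Gamma$ is simple and monotracial.
\item For every $n\geq1$ there is a projection $q_n\in M_{2n}(A)$ such that
\[
q_n\oplus1\sim1_{n+1}\ \text{ over }A,
\qquad
1\not\precsim q_n\ \text{ over }A\rtimes_{\alpha,r}\Gamma.
\]
\end{enumerate}
In particular, $A\rtimes_{\alpha,r}\Gamma$ does not have strict comparison, has infinite stable rank, and is not selfless.
\end{thm}

The trace of $q_n$ is $n$, so comparison fails by an arbitrarily large margin. For the free group of infinite rank, the coefficient algebra can be taken stably commutative.

\begin{thm}\label{thm:typeI}
There exist a compact metrizable space $X$ and an action $\bF_\infty\acts C(X)\otimes\cK$ with the following properties. The induced action on $X$ is minimal, uniquely ergodic, and essentially free. The reduced crossed product is isomorphic to $D\otimes\cK$, where $D$ is unital, simple, and monotracial, does not have strict comparison, and has infinite stable rank.
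\end{thm}

Here $D$ is a crossed product of $C(X)$ twisted by line bundles, as introduced for $\bZ$ in \cite{AEE98}. For a minimal, uniquely ergodic homeomorphism of an infinite space, such twisted crossed products are $\cZ$-stable \cite{FJS25}. So a regularity theorem for $\bZ$ becomes false for a free group. The construction also has a traceless version.

\begin{thm}\label{thm:traceless}
Every countable discrete group $\Gamma$ acts on a unital, separable, simple, nuclear $C^*$-algebra $A$ in such a way that $A\rtimes_r\Gamma$ is simple and is neither stably finite nor purely infinite.
\end{thm}

Further positive results for crossed products were obtained by Bell \cite{Bel26} for strictly ergodic Cantor actions of PHP groups with dynamical comparison, by Toyota \cite{Toy26} for almost periodic actions of PHP groups, and by Flores, Klisse, \'O Cobhthaigh, and Pagliero \cite{FKCP26}. We know of no earlier example in the literature of a simple, monotracial reduced crossed product by a nonamenable group which is not selfless.

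Our obstruction is an Euler class, as in the work of Villadsen. The idea of compensating for repeated summands by line bundles over large projective spaces comes from \cite{Vil99}. The idea of keeping an infinite family of Euler classes nonzero by a matching comes from R{\o}rdam \cite{Ror03}, whose nuclear algebra with a finite and an infinite projection is a crossed product by $\bZ$. Giol and Kerr \cite{GK10} used independent coordinates to produce perforation in crossed products by minimal homeomorphisms, which are not uniquely ergodic. The new ingredient here is a cocycle on a free product which keeps the Euler classes nonzero along the whole group, while allowing enough recurrence for minimality and unique ergodicity.

We do not settle \cite[Problem~XCI]{STW25}, which concerns the case $A=\bC$. We also do not know whether the unital monotracial algebra in Theorem~\ref{thm:main} can be chosen nuclear when $\Gamma$ is free.

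\vspace{\baselineskip}

\noindent\textbf{Outline of the proof.}

We enlarge $\Gamma$ to $G=\Gamma*\bF_\infty$ and let $G$ act on a product $X=\prod_{i\in I}\bC\bP^{d(i)}$ by permuting and rotating the coordinates. A cocycle $c\colon G\to\bZ I$ assigns a line bundle over $X$ to each group element. The resulting twisted crossed product has the form $A\rtimes_r\Gamma$.

Each free generator $t_k$ fixes a large finite set of coordinates and rotates them. This gives minimality and unique ergodicity, but it also makes certain line bundles repeat. We compensate by twisting $t_k$ with a line bundle over a new projective space of large dimension.

The projection $q_n$ is a sum of Bott projections associated with coordinates $x_1,\dots,x_n\in I$. If $1\precsim q_n$ in the crossed product, then the Fourier coefficients of an isometry give a nowhere vanishing section of a sum of line bundles with Chern classes $c(g)+gx_j$. A leading term argument shows that no product of these classes vanishes.

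\vspace{\baselineskip}

\noindent\textbf{Notation.}

\begin{itemize}
\item We put $\bN=\{1,2,\dots\}$. The unit of $M_n(D)$ is $1_n$, and $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence of projections in matrix algebras over $D$.
\item For a set $I$, we regard the free abelian group $\bZ I$ as the space of linear forms in the polynomial ring $\bZ[I]$. The support $\supp v$ of $v\in\bZ I$ is the set of points with nonzero coefficient.
\item If $G$ acts on $I$, a \emph{cocycle} is a map $c\colon G\to\bZ I$ with $c(gg')=c(g)+gc(g')$. On a free product, a cocycle can be prescribed independently on the free factors.
\item The canonical unitaries of a reduced crossed product are denoted by $\lambda_g$, and its canonical faithful conditional expectation by $E$.
\end{itemize}

\vspace{\baselineskip}

\noindent\textbf{AI statement}:
The results and the text of this paper were produced by an AI system.

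\section{Preliminaries}

\subsection{Stably free projections}

A unital $C^*$-algebra $D$ has stable rank $\sr(D)\leq n$ if the left invertible columns are dense in $M_{n,1}(D)$ \cite{Rie83}. The first assertion below is a standard cancellation argument.

\begin{lem}\label{lem:stablyfree}
Let $D$ be a simple, unital $C^*$-algebra, let $n\geq2$, and let $q$ be a nonzero projection over $D$ with $q\oplus1\sim1_{n+1}$ and $1\not\precsim q$. Then $\sr(D)>n$, the projection $q$ is finite, and $D$ does not have strict comparison. Moreover, $D$ is not selfless with respect to any state.
\end{lem}

\begin{proof}
There is an isometry $s\in M_{n+1,1}(D)$ with $1_{n+1}-ss^*\sim q$. Suppose that $\sr(D)\leq n$. Then we can approximate $s$ by a column $s_1$ whose first $n$ entries form a left invertible column. If the approximation is close enough, the projection $P=s_1(s_1^*s_1)^{-1}s_1^*$ satisfies $\|P-ss^*\|<1$, so $1_{n+1}-P\sim q$. Let $e_{n+1}$ be the last standard basis column. The $(n+1)\times2$ matrix $(s_1\ \,e_{n+1})$ is left invertible, and hence so is
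\[
(1_{n+1}-P)e_{n+1}=(s_1\ \,e_{n+1})\begin{pmatrix}-(s_1^*s_1)^{-1}s_1^*e_{n+1}\\1\end{pmatrix}.
\]
Its polar decomposition gives $1\precsim1_{n+1}-P\sim q$, a contradiction.

An infinite projection over a simple $C^*$-algebra is properly infinite and dominates every projection; see \cite[Section~2]{Ror03}. Thus $q$ is finite, and $D$ is not purely infinite. Every normalized quasitrace takes the value $n>1$ at $q$, so strict comparison would give $1\precsim q$. Finally, a selfless algebra either has strict comparison or is purely infinite, as recalled in the introduction.
\end{proof}

\subsection{Euler classes}\label{sec:euler}

Let $I$ be a countable set and let $d\colon I\to\bN$. Let $S_i$ be the unit sphere of $\bC^{d(i)+1}$, and put
\[
Y=\prod_{i\in I}S_i,
\qquad
X=Y/\bT^I=\prod_{i\in I}\bC\bP^{d(i)}.
\]
For $v=\sum_iv_i\,i\in\bZ I$, we say that $f\in C(Y)$ has \emph{weight} $v$ if
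\[
f(ay)=\Bigl(\prod_ia_i^{v_i}\Bigr)f(y)\qquad(a\in\bT^I,\ y\in Y).
\]
Let $J_d\subset\bZ[I]$ be the ideal generated by the monomials $i^{d(i)+1}$, $i\in I$.

\begin{lem}\label{lem:euler}
If $f_1,\dots,f_m\in C(Y)$ have weights $v_1,\dots,v_m$ and no common zero, then $v_1v_2\cdots v_m\in J_d$.
\end{lem}

\begin{proof}
Choose a finite set $F\subset I$ containing the supports of all $v_k$, and fix the coordinates outside $F$ arbitrarily. The integral cohomology ring of $M=\prod_{i\in F}\bC\bP^{d(i)}$ is $\bZ[F]/(i^{d(i)+1}:i\in F)$, where $i$ is the first Chern class of the hyperplane bundle $H_i$ of the $i$-th factor. A function of weight $v$ is a section of the line bundle $L_v=\bigotimes_iH_i^{\otimes v_i}$, whose first Chern class is $v$. Thus $L_{v_1}\oplus\dots\oplus L_{v_m}$ has a nowhere vanishing section. Its Euler class $v_1\cdots v_m$ is therefore zero; see \cite[Sections~9 and~14]{MS74}.
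\end{proof}

\section{Main Result}

Throughout this section, $\Gamma$ is a fixed countable discrete group. We first construct the combinatorial data which control the Euler classes.

\begin{defn}
A \emph{system} $(G,I,d,c,h)$ consists of a countable group $G$, a countable $G$-set $I$ with distinguished points $x_1,x_2,\dots$, an invariant function $d\colon I\to\bN$ with $d(x_j)=1$, a cocycle $c\colon G\to\bZ I$, and a function $h\colon I\to\bN$, called the \emph{height}. The height is not assumed invariant. We put
\[
\omega(g,j)=c(g)+gx_j\in\bZ I\qquad(g\in G,\ j\in\bN).
\]
The system is \emph{triangular} if the following two conditions hold.
\begin{enumerate}
\item[(T1)] For every $(g,j)$, the support of $\omega(g,j)$ is nonempty and has exactly one point $\ell(g,j)$ of maximal height.
\item[(T2)] For every $i\in I$, there are at most $d(i)$ pairs $(g,j)$ with $\ell(g,j)=i$.
\end{enumerate}
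\end{defn}

\begin{lem}\label{lem:leading}
In a triangular system, $\prod_{(g,j)\in S}\omega(g,j)\notin J_d$ for every finite set $S\subset G\times\bN$.
\end{lem}

\begin{proof}
Order the finitely many variables that occur so that $h$ is nondecreasing. Order monomials lexicographically, comparing the exponent of the largest variable first. By (T1), the leading term of $\omega(g,j)$ is a nonzero multiple of $\ell(g,j)$. Hence the monomial $\prod_{(g,j)\in S}\ell(g,j)$ occurs in the product with nonzero coefficient. By (T2), it is not divisible by any $i^{d(i)+1}$. Since $J_d$ is spanned by the monomials that are divisible by one of these, the claim follows.
\end{proof}

We start from the following system. Its generators $u_j$ will make the Bott projections stably free.

\begin{lem}\label{lem:base}
Let $G_0=\Gamma*\langle u_1\rangle*\langle u_2\rangle*\cdots$, where each $u_j$ has infinite order. Let $I_0$ be the free $G_0$-set with basis $x_1,x_2,\dots$, let $d\equiv1$, and let $c$ be the cocycle with
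\[
c|_\Gamma=0,\qquad c(u_j)=-x_j.
\]
Then there is a height $h$ for which $(G_0,I_0,d,c,h)$ is triangular.
\end{lem}

\begin{proof}
Write $g\in G_0$ as a reduced word $s_1\cdots s_n$ in the letters $\gamma\in\Gamma\setminus\{e\}$ and $u_j^{\pm1}$. Put $g_m=s_1\cdots s_m$. Define
\[
h(gx_j)=\begin{cases}2n,&\text{if $n\geq1$ and $s_n=u_j^{-1}$},\\2n+1,&\text{otherwise}.\end{cases}
\]
We have $c(g)=\sum_{m=1}^ng_{m-1}c(s_m)$. The $m$-th term is $0$ if $s_m\in\Gamma$, is $-g_{m-1}x_j$ if $s_m=u_j$, and is $g_mx_j$ if $s_m=u_j^{-1}$. So every term has height at most $2n-1$, with one possible exception: if $s_n=u_j^{-1}$, the last term is $gx_j$ and has height $2n$.

It follows that $gx_l$ is the unique highest point of $\supp\omega(g,l)$ for every $l$. Its coefficient is $2$ if $g$ ends in $u_l^{-1}$, and is $1$ otherwise. The map $(g,l)\mapsto gx_l$ is injective, so (T2) holds.
\end{proof}

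The next lemma is the key step. It adds a generator fixing a prescribed finite set, without losing triangularity.

\begin{lem}\label{lem:extension}
Let $(G,I,d,c,h)$ be a triangular system and let $W\subset I$ be a nonempty finite set. Put $G'=G*\langle t\rangle$, where $t$ has infinite order. There is a triangular system $(G',I',d',c',h')$ with the same distinguished points such that:
\begin{enumerate}
\item $I$ is a $G$-subset of $I'$, and $d'$, $c'$, $h'$ extend $d$, $c$, $h$;
\item $t$ fixes $W$ pointwise;
\item $G'$ acts faithfully on $I'$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a subset $V\subset I$ \emph{saturated} if $\ell(g,j)\in V$ implies $\supp\omega(g,j)\subset V$. Unions of saturated sets are saturated. Every $i\in I$ lies in a finite saturated set, by induction on $h(i)$: only finitely many pairs satisfy $\ell(g,j)=i$, and the other points in the supports of their forms have smaller height. After enlarging $W$, we may thus assume that $W$ is saturated.

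We first define the action. Write elements of $G'$ as reduced words in the letters $g\in G\setminus\{e\}$ and $t^{\pm1}$. The number of letters $t^{\pm1}$ is called the \emph{$t$-length}. Let $R^\times$ be the set of words ending in $t^{\pm1}$, and put $R=R^\times\cup\{e\}$. Every element of $G'$ is uniquely of the form $rg$ with $r\in R$ and $g\in G$. We have $GR^\times=R^\times$ and $tR=R$. Put
\[
I'=I\ \sqcup\ \bigl(R^\times\times(I\setminus W)\bigr)\ \sqcup\ G'b,
\]
where $G'b$ is a free $G'$-orbit, and identify $i\in I\setminus W$ with $(e,i)$. Let $G$ act on $I$ as before, and on $R^\times\times(I\setminus W)$ by left multiplication in the first coordinate. Let $t$ fix $W$ pointwise and act on $R\times(I\setminus W)$ by left multiplication in the first coordinate. This defines an action of the free product $G'$ on $I'$. It is faithful because of the orbit $G'b$. Extend $d$ to an invariant function by
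\[
d'(r,i)=d(i),\qquad d'|_{G'b}\equiv\sum_{w\in W}d(w).
\]
Let $c'$ be the cocycle which extends $c$ and satisfies $c'(t)=b$.

For $r\in R^\times$, write $r=\bar rt^{\varepsilon}$, where $t^\varepsilon$ is the last letter. Put $b_r=\bar rb$ if $\varepsilon=1$, and $b_r=rb$ if $\varepsilon=-1$. The words $\bar r$ with $\varepsilon=1$ are exactly the words that do not end in $t^{-1}$. Hence $r\mapsto b_r$ is a bijection from $R^\times$ onto $G'b$. Since $c'(t^{-1})=-t^{-1}b$, we have
\begin{equation}\label{eq:rules}
c'(r)=c'(\bar r)+\varepsilon b_r,
\qquad
ri=(r,i)\quad(i\in I\setminus W),
\qquad
rw=\bar rw\quad(w\in W).
\end{equation}

Next we define the height. Say that the points of $I$ have \emph{depth} $0$, and that the depth of $(r,i)$ and of $b_r$ is the $t$-length of $r$. Suppose that $g'=rg$ has $t$-length $n$. Then $g'I=rI$ and $c'(g')=c'(r)+rc(g)$. So \eqref{eq:rules} and induction on $n$ show that all points of $g'I$ and of $\supp c'(g')$ have depth at most $n$. In particular, for $r\in R^\times$, all points of the finite set
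\[
F_r=\supp c'(\bar r)\cup\bar rW
\]
have smaller depth than $b_r$. We can therefore define $h'$ by recursion on the depth, setting $h'=h$ on $I$ and
\[
h'(b_r)=1+\max_{F_r}h',\qquad h'(r,i)=h'(b_r)+h(i)\qquad(r\in R^\times,\ i\in I\setminus W).
\]

It remains to check triangularity. The forms $\omega(g,j)$ with $g\in G$ and their highest points are unchanged. For $r\in R^\times$ and $g\in G$, the form attached to $(rg,j)$ is
\[
c'(rg)+rgx_j=c'(\bar r)+\varepsilon b_r+r\,\omega(g,j).
\]
By \eqref{eq:rules}, this is the sum of three forms with disjoint supports: a form supported in $F_r$, the term $\varepsilon b_r$, and the image under $i\mapsto(r,i)$ of the part of $\omega(g,j)$ supported outside $W$. There are two cases.
\begin{enumerate}
\item If $\ell(g,j)\notin W$, then the unique highest point is $(r,\ell(g,j))$.
\item If $\ell(g,j)\in W$, then the third form is zero because $W$ is saturated. The unique highest point is $b_r$.
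\end{enumerate}
This proves (T1). A point $(r,i)$ is highest only for the pairs $(rg,j)$ with $\ell(g,j)=i$, and there are at most $d(i)$ of them. A point $b_r$ is highest only for the pairs $(rg,j)$ with $\ell(g,j)\in W$, and there are at most $\sum_{w\in W}d(w)$ of them. A point of $I$ is highest for no new pair. This proves (T2).
\end{proof}

\begin{prop}\label{prop:system}
Let $G=\Gamma*\bF$, where $\bF$ is the free group on $u_1,u_2,\dots$ and $t_1,t_2,\dots$. There is a triangular system $(G,I,d,c,h)$ such that:
\begin{enumerate}
\item $c|_\Gamma=0$ and $c(u_j)=-x_j$ for every $j$;
\item every $i\in I$ is fixed by $t_k$ for all sufficiently large $k$;
\item $G$ acts faithfully on $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Starting from Lemma~\ref{lem:base}, we apply Lemma~\ref{lem:extension} repeatedly to obtain triangular systems for the groups $G_k=G_{k-1}*\langle t_k\rangle$ on sets $I_0\subset I_1\subset\cdots$. We fix an enumeration of each $I_m$ when it is constructed. At step $k$, we let $W$ consist of the first $k$ points of each of $I_0,\dots,I_{k-1}$. The union of these systems is triangular, since a failure of (T1) or (T2) would involve finitely many pairs and would occur at a finite stage. The three properties hold by construction.
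\end{proof}

Fix such a system, and let $N$ be the kernel of the retraction $G\to\Gamma$ that kills $\bF$. Then $G=N\rtimes\Gamma$, and $N$ is the free product of the groups $\gamma\bF\gamma^{-1}$, $\gamma\in\Gamma$. In particular, $N$ is free.

Let $Y$ and $X$ be as in Section~\ref{sec:euler}. The compact metrizable group $K=\prod_{i\in I}U(d(i)+1)$ acts transitively on both spaces. We write $\mu$ for the unique $K$-invariant probability measure on either of them. It is a product measure with full support. The group $G$ permutes the coordinates by $(\pi_gy)_i=y_{g^{-1}i}$, and each $\pi_g$ normalizes $K$ and preserves $\mu$.

Choose a sequence $(\kappa_k)_k$ in $K$ which has every point of $K$ as a cluster point. Since $G$ is a free product, we can define an action $\beta\colon G\acts Y$ by
\[
\beta_g=\pi_g\quad(g\in G_0),\qquad\beta_{t_k}=\kappa_k\pi_{t_k}\quad(k\in\bN).
\]
Then $\beta_g\in K\pi_g$ for every $g\in G$. Hence $\beta$ preserves $\mu$ and descends to $X$.

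To treat the tracial and traceless cases together, we fix a compact metrizable $G$-space $Z$ and a point $o\in Z$ such that
\begin{equation}\label{eq:Z}
\text{$No$ is dense in $Z$,}\qquad\text{$t_kz\to o$ for every $z\in Z$.}
\end{equation}
For Theorems~\ref{thm:main} and~\ref{thm:typeI}, $Z$ is a single point. We also write $\beta$ for the diagonal actions on $Y\times Z$ and $X\times Z$, and for the induced actions on functions.

\begin{lem}\label{lem:dynamics}
Let $H$ be a subgroup with $N\leq H\leq G$.
\begin{enumerate}
\item The action of $H$ on $X\times Z$ is minimal.
\item If $Z$ is a point, then $\mu$ is the unique $H$-invariant probability measure. Otherwise there is no such measure.
\item For $g\neq e$, the fixed point set of $\beta_g$ in $X$ is $\mu$-null and nowhere dense.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa\in K$, and pass to a subsequence along which $\kappa_k\to\kappa$. By Proposition~\ref{prop:system}(2) and \eqref{eq:Z}, along this subsequence we have
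\[
\beta_{t_k}(x,z)\longrightarrow(\kappa x,o)\qquad\text{for every }(x,z)\in X\times Z.
\]
So every $H$-orbit closure contains $X\times\{o\}$, and hence the dense set $X\times No$. This proves (1).

If $\nu$ is an $H$-invariant probability measure with marginal $\nu_X$ on $X$, dominated convergence gives $\nu=\kappa_*\nu_X\otimes\delta_o$ for every $\kappa\in K$. Thus $\nu=\mu\otimes\delta_o$. This measure is invariant exactly when $H$ fixes $o$, that is, when $Z$ is a point. This proves (2).

For (3), choose $i$ with $g^{-1}i\neq i$. At a fixed point of $\beta_g$, the $i$-th coordinate is the image of the $g^{-1}i$-th coordinate under a unitary depending only on $g$ and $i$. Since the invariant measure on $\bC\bP^{d(i)}$ has no atoms, this is a null condition. A closed null set is nowhere dense.
\end{proof}

We now define the algebras. For $v\in\bZ I$, let $C_v\subset C(Y\times Z)$ be the space of functions which have weight $v$ in the first variable. Then
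\[
C_0=C(X\times Z),\qquad C_vC_w\subset C_{v+w},\qquad C_v^*=C_{-v},\qquad\beta_g(C_v)=C_{gv}.
\]
The $d(i)+1$ coordinate functions of $S_i$ belong to $C_i$, and the sum of their squared moduli is $1$. Taking products and conjugates, we obtain for every $v$ finitely many functions
\begin{equation}\label{eq:frame}
s_1,\dots,s_m\in C_v\quad\text{with}\quad\sum_k|s_k|^2=1.
\end{equation}
For $N\leq H\leq G$, put
\[
D_H=\overline{\operatorname{span}}\{f\lambda_g:g\in H,\ f\in C_{c(g)}\}\ \subset\ C(Y\times Z)\rtimes_{\beta,r}G.
\]
The identities $c(gg')=c(g)+gc(g')$ and $c(g^{-1})=-g^{-1}c(g)$ show that $D_H$ is a unital, separable $C^*$-algebra. It contains $C_0$, and $E(D_H)=C_0$.

Set $A=D_N$. This algebra is exact, since it is contained in the reduced crossed product of a commutative algebra by the free group $N$ \cite[Theorem~10.2.9]{BO08}. Because $c$ vanishes on $\Gamma$, we have $c(\gamma g\gamma^{-1})=\gamma c(g)$ and $c(g\gamma)=c(g)$ for $\gamma\in\Gamma$ and $g\in G$. Thus $\alpha_\gamma=\Ad\lambda_\gamma$ defines an action of $\Gamma$ on $A$, and $D_G$ is generated by $A$ and the $\lambda_\gamma$. Reduced crossed products preserve equivariant inclusions. Hence the canonical isomorphism
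\[
\bigl(C(Y\times Z)\rtimes_rN\bigr)\rtimes_r\Gamma\simeq C(Y\times Z)\rtimes_rG
\]
restricts to an isomorphism
\begin{equation}\label{eq:crossed}
A\rtimes_{\alpha,r}\Gamma\simeq D_G.
\end{equation}

The next proof uses the usual arguments for topologically free and essentially free actions; compare \cite{AS94}.

\begin{prop}\label{prop:simple}
For $N\leq H\leq G$, the algebra $D_H$ is simple. It has exactly one tracial state if $Z$ is a point, and none otherwise.
\end{prop}

\begin{proof}
For $g\in H$, choose $s_1,\dots,s_m\in C_{c(g)}$ as in \eqref{eq:frame}, and put $v_k=s_k\lambda_g\in D_H$. Then
\begin{equation}\label{eq:implement}
\sum_kv_k^*v_k=1,\qquad\sum_kv_kfv_k^*=\beta_g(f)\quad(f\in C_0).
\end{equation}

Let $J$ be a proper closed ideal of $D_H$. By \eqref{eq:implement}, the ideal $J\cap C_0$ is invariant, so it is zero by minimality. Let $a\in J$ and $\epsilon>0$. Choose a finite sum $a'=\sum_{g\in F}a_g\lambda_g$ with $e\in F$, $a_g\in C_{c(g)}$, and $\|a-a'\|<\epsilon$. By Lemma~\ref{lem:dynamics}(3), there is a point of $X\times Z$ which is moved by every $g\in F\setminus\{e\}$ and at which $|a_e|>\|a_e\|-\epsilon$. Choose $f\in C_0$ with $0\leq f\leq1$, equal to $1$ at this point, and with $f\beta_g(f)=0$ for $g\in F\setminus\{e\}$. Then $fa'f=f^2a_e$. The quotient map is isometric on $C_0$, so
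\[
\|a_e\|-\epsilon\leq\|f^2a_e\|=\|fa'f+J\|\leq\epsilon.
\]
Thus $\|E(a)\|\leq3\epsilon$. It follows that $E(J)=0$, and $J=0$ since $E$ is faithful.

Let $\tau$ be a tracial state on $D_H$. By \eqref{eq:implement}, its restriction to $C_0$ is an $H$-invariant probability measure. By Lemma~\ref{lem:dynamics}(2), $Z$ is a point and this measure is $\mu$. Let $a\in C_{c(g)}\lambda_g$ with $g\neq e$, and let $\epsilon>0$. By Lemma~\ref{lem:dynamics}(3), there are positive functions $f_0,\dots,f_m\in C(X)$ such that
\[
f_0+\sum_{k\geq1}f_k^2=1,\qquad\mu(f_0)<\epsilon,\qquad f_k\beta_g(f_k)=0\quad(k\geq1).
\]
Then $\tau(f_k^2a)=\tau(f_kaf_k)=0$ for $k\geq1$, and $|\tau(f_0a)|\leq\epsilon\|a\|$. Hence $\tau(a)=0$, and $\tau=\mu\circ E$. Conversely, when $Z$ is a point, $\mu\circ E$ is a tracial state on $C(Y)\rtimes_rG$, and it restricts to one on $D_H$.
\end{proof}

Recall that $d(x_j)=1$. Let $\zeta_j,\zeta_j'\in C_{x_j}$ be the two coordinate functions of the sphere $S_{x_j}\subset\bC^2$, and put
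\[
\xi_j=\begin{pmatrix}\zeta_j\\\zeta_j'\end{pmatrix},\qquad
p_j=\xi_j\xi_j^*\in M_2(C_0),\qquad
q_n=p_1\oplus\dots\oplus p_n\in M_{2n}(A).
\]

\begin{prop}\label{prop:projections}
For every $n\geq1$, we have $q_n\oplus1\sim1_{n+1}$ over $A$, and $1\not\precsim q_n$ over $D_G$.
\end{prop}

\begin{proof}
The column $\eta_j$ with entries $-\overline{\zeta_j'}$ and $\overline{\zeta_j}$ satisfies $\eta_j^*\eta_j=1$ and $\eta_j\eta_j^*=1_2-p_j$. Its entries lie in $C_{-x_j}=C_{c(u_j)}$. Hence $\eta_j\lambda_{u_j}$ belongs to $M_{2,1}(A)$ and implements $1\sim1_2-p_j$. Thus $p_j\oplus1\sim1_2$ over $A$, and the first assertion follows by induction on $n$.

Suppose that $v\in M_{2n,1}(D_G)$ satisfies $v^*v=1$ and $q_nv=v$. Put $\Xi=\xi_1\oplus\dots\oplus\xi_n\in M_{2n,n}(C(Y\times Z))$. Then $\Xi\Xi^*=q_n$, so $\Xi^*v$ is an isometry. Choose $v'$ with $\|v-v'\|<1/2$ whose entries lie in $\sum_{g\in F}C_{c(g)}\lambda_g$ for a finite set $F\subset G$. The column $w=\Xi^*v'$ satisfies $w^*w\geq1/4$. Its $j$-th entry has the form
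\[
w_j=\sum_{g\in F}w_{j,g}\lambda_g,\qquad w_{j,g}\in C_{c(g)-x_j}.
\]
Put $f_{j,g}=\beta_{g^{-1}}(\overline{w_{j,g}})$. Applying $E$, we obtain
\[
\sum_{j=1}^n\sum_{g\in F}|f_{j,g}|^2=E(w^*w)\geq\frac14.
\]
So the functions $f_{j,g}$ have no common zero. The weight of $f_{j,g}$ is
\[
g^{-1}\bigl(x_j-c(g)\bigr)=c(g^{-1})+g^{-1}x_j=\omega(g^{-1},j).
\]
Restricting to $Y\times\{o\}$ and applying Lemma~\ref{lem:euler}, we find that
\[
\prod_{j=1}^n\prod_{g\in F}\omega(g^{-1},j)\in J_d.
\]
This contradicts Lemma~\ref{lem:leading}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be a point. We have seen that $A=D_N$ is unital, separable, and exact. By \eqref{eq:crossed} and Proposition~\ref{prop:simple}, both $A$ and $A\rtimes_{\alpha,r}\Gamma$ are simple and monotracial. Proposition~\ref{prop:projections} gives the projections $q_n$. The remaining assertions follow from Lemma~\ref{lem:stablyfree}, applied for every $n\geq2$.
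\end{proof}

\section{Examples}

In this section, $\alpha\colon\Gamma\acts A$ is the action constructed for Theorem~\ref{thm:main}.

\begin{examps}
\begin{enumerate}
\item Let $\Gamma=\bF_2$. The trivial action on $A$ is almost periodic, so $A\otimes C^*_r(\bF_2)$ is selfless by Theorem~\ref{thm:known}(2). On the other hand, $A\rtimes_{\alpha,r}\bF_2$ has infinite stable rank. Both crossed products are simple, exact, and monotracial. Thus selflessness depends on the action even when the group and the coefficient algebra are fixed.

\item Let $\Gamma=\Gamma_1*\Gamma_2$. Then $A\rtimes_r\Gamma$ is the reduced amalgamated free product
\[
(A\rtimes_r\Gamma_1)*_A(A\rtimes_r\Gamma_2).
\]
By Proposition~\ref{prop:simple} with $H=N\rtimes\Gamma_i$, the two factors are simple and monotracial, as are $A$ and the amalgamated free product itself. The latter is nevertheless not selfless. Sufficient conditions for selflessness of such products are given in \cite{GKPT26}.

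\item Let $\Gamma=\bZ/2\bZ*\bZ/3\bZ$. This group has a topologically free extreme boundary, and each free factor acts almost periodically because it is finite. So in Theorem~\ref{thm:known}(2), it is not enough to assume almost periodicity on each free factor.

\item A main step in \cite{Ohs26} shows that, for an almost periodic action $\sigma\colon\Gamma\acts B$ of a group with a topologically free extreme boundary, the inclusion
\[
B\rtimes_{\sigma,r}\Gamma\subset B\rtimes_{\sigma*\id,r}(\Gamma*\bF_2)
\]
is existential. For our action $\alpha$, this fails for every $\Gamma$. Indeed, the larger algebra contains the selfless algebra $A\otimes C^*_r(\bF_2)$, over which $1\precsim q_2$. If the inclusion were existential, this relation would hold over an ultrapower of $A\rtimes_{\alpha,r}\Gamma$, and hence over $A\rtimes_{\alpha,r}\Gamma$ itself.
\end{enumerate}
\end{examps}

\section{Appendix}

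Here we prove Theorems~\ref{thm:typeI} and~\ref{thm:traceless}. Neither is used in the proof of the main theorem. We keep the notation of Section~3.

\subsection{A stably commutative model}

Let $(e_{v,w})_{v,w\in\bZ I}$ be the matrix units of $\cK=\cK(\ell^2(\bZ I))$, and put
\[
\cB=\overline{\operatorname{span}}\{f\otimes e_{v,w}:v,w\in\bZ I,\ f\in C_{w-v}\}\ \subset\ C(Y\times Z)\otimes\cK.
\]
This is a $C^*$-algebra. Since $c$ is a cocycle, $U_g\delta_v=\delta_{c(g)+gv}$ defines a unitary representation of $G$ on $\ell^2(\bZ I)$. The action $\rho_g=\beta_g\otimes\Ad U_g$ preserves $\cB$.

\begin{lem}\label{lem:corner}
The projection $P=1\otimes e_{0,0}$ is full in $\cB$, and $P\cB P\simeq C(X\times Z)$. For $N\leq H\leq G$, it is also full in $\cB\rtimes_{\rho,r}H$, and $P(\cB\rtimes_{\rho,r}H)P\simeq D_H$.
\end{lem}

\begin{proof}
Clearly $P\cB P=C_0\otimes e_{0,0}$. If $s_1,\dots,s_m\in C_{-v}$ are as in \eqref{eq:frame}, then
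\[
1\otimes e_{v,v}=\sum_k(s_k\otimes e_{v,0})P(s_k\otimes e_{v,0})^*.
\]
Finite sums of the projections $1\otimes e_{v,v}$ form an approximate unit for $\cB$ and for its crossed product. Hence $P$ is full in both.

The map $a\lambda_g\mapsto a(\lambda_g\otimes U_g)$ defines an isomorphism
\[
\bigl(C(Y\times Z)\otimes\cK\bigr)\rtimes_{\rho,r}H\simeq\bigl(C(Y\times Z)\rtimes_{\beta,r}H\bigr)\otimes\cK.
\]
It sends $P(f\otimes e_{v,w})\lambda_gP$ to $f\lambda_g\otimes e_{0,0}$ if $v=0$ and $w=c(g)$, and to $0$ otherwise. It therefore maps $P(\cB\rtimes_{\rho,r}H)P$ onto $D_H\otimes e_{0,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeI}]
Let $\Gamma$ be trivial and let $Z$ be a point. Then $G\simeq\bF_\infty$. By Lemma~\ref{lem:corner} and Brown's theorem that a separable $C^*$-algebra is stably isomorphic to each of its full corners \cite{Bro77}, we have
\[
\cB\otimes\cK\simeq C(X)\otimes\cK,\qquad(\cB\otimes\cK)\rtimes_{\rho\otimes\id,r}G\simeq D_G\otimes\cK.
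\]
The action induced on the spectrum $X$ is $\beta$, since $\rho$ restricts to $\beta$ on the central multipliers $C(X)\otimes1$. Now apply Lemma~\ref{lem:dynamics} and Theorem~\ref{thm:main}, with $D=D_G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:traceless}}

Let $\cT$ be the Bass--Serre tree with vertex set $G/\Gamma$ and edges $\{g\Gamma,gs\Gamma\}$, where $g\in G$ and $s$ runs through the free generators of $\bF$. The group $N$ acts freely and transitively on its vertices. Let $Z=\cT\cup\partial\cT$ be the compactification from \cite[Section~5.2]{BO08}, and let $o$ be the vertex $\Gamma$. We use the following facts from that section.
\begin{itemize}
\item The space $Z$ is compact and metrizable, the vertices are dense in it, and automorphisms of $\cT$ extend to homeomorphisms of $Z$.
\item A sequence in $Z\setminus\{o\}$ converges to $o$ if the geodesics from $o$ to its terms begin with pairwise distinct edges.
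\item A countable group acting on $\cT$ with amenable vertex stabilizers acts amenably on $Z$ \cite[Proposition~5.2.1 and Lemma~5.2.6]{BO08}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:traceless}]
Let $z\in Z$. The geodesic from $o$ to $t_kz$ begins with the edge $\{o,t_ko\}$, unless the geodesic from $o$ to $z$ begins with $\{o,t_k^{-1}o\}$. The exception occurs for at most one $k$. Hence $t_kz\to o$, and \eqref{eq:Z} holds. By Proposition~\ref{prop:simple}, the algebras $A=D_N$ and $A\rtimes_r\Gamma\simeq D_G$ are simple and have no tracial state.

By Lemma~\ref{lem:corner}, $\cB$ is nuclear. So is the unital algebra $\cB_1=\cB+C(Z)\otimes1$, which contains $\cB$ as an ideal with commutative quotient. The action of $N$ on the central subalgebra $C(Z)$ is amenable, so $\cB_1\rtimes_rN$ is nuclear \cite[Theorem~4.3.4]{BO08}. Since $A$ is a corner of the ideal $\cB\rtimes_rN$, it is nuclear.

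A unital, stably finite, exact $C^*$-algebra has a tracial state \cite{BH82, Haa14}. Thus $A$ is not stably finite, and neither is $A\rtimes_r\Gamma$. On the other hand, $q_2$ is a nonzero finite projection over $A\rtimes_r\Gamma$, by Proposition~\ref{prop:projections} and Lemma~\ref{lem:stablyfree}. Hence $A\rtimes_r\Gamma$ is not purely infinite.
\end{proof}

\end{document}
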